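\documentclass[11pt,prd,amssymb,nofootinbib]{revtex4}
\usepackage{amsmath}

\begin{document}

\title{Exact Higgs VEV shift and sharp Kaluza--Klein mass limits\\ in warped scenarios}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider warped five-dimensional models with a bulk custodial symmetry and light fermions at the
ultraviolet brane. They are treated at tree level, to all orders in the Higgs Vacuum Expectation Value
(VEV) $\tilde v$, for any warp factor and any Higgs profile. The main result concerns a Higgs field on
the infrared brane, without brane kinetic terms: among all monotonic warp factors obeying the null energy
condition, pure $AdS_5$ gives the weakest limit from $S$ on the first Kaluza--Klein (KK) photon mass. Up to
an explicit term quadratic in the oblique parameters, $S\,M_{KK}^2\geq 2\pi j^2v^2(1-\xi/4)$, where
$j\simeq2.405$ is the first zero of $J_0$, $v=246$ GeV and $\xi=1-v^2/\tilde v^2$. The constant is optimal,
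and present data give $M_{KK}>3.8\,(1-\xi/4)^{1/2}$ TeV for the whole class. Sharp bounds are also obtained
for unrestricted backgrounds and for a bulk Higgs field. The $30\%$ increase of the KK limit previously
attributed to the VEV shift is absent from the exact solution. Finally, we determine the complete range of the
Higgs couplings $(\kappa_f,\kappa_V,\kappa_{2V})$ that KK gauge mixing can produce. In particular,
$\kappa_f^3\leq\kappa_V\leq\kappa_f$ in every background.
\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

In the Randall--Sundrum (RS) scenario \cite{RS}, the ElectroWeak (EW) scale is redshifted from the Planck
scale along a slice of $AdS_5$ which extends from an ultraviolet (UV) to an infrared (IR) brane. When the gauge
fields propagate in the bulk, the Higgs Vacuum Expectation Value (VEV) mixes the $W$ and $Z$ bosons with their
Kaluza--Klein (KK) excitations. A bulk ${\rm SU(2)_L\times SU(2)_R\times U(1)_X}$ symmetry protects the $T$
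parameter from this mixing, and the EW limit on the first KK photon mass $M_{KK}$ is then set by $S$ \cite{ADMS}.

Bouchart and Moreau \cite{BM} showed that the same mixing pushes the Higgs VEV $\tilde v$ above the Fermi
scale $v$ and reduces the Higgs couplings. They found $\tilde v=322$ GeV at their main reference point, and
concluded that the shift raises the limit on $M_{KK}$ by up to $30\%$. Their relations for the Fermi constant
and for $S$ are truncated at order $\tilde v^4$, although the expansion parameter reaches $0.4$. They also
assume an exact $AdS_5$ metric, whereas a field which stabilizes the extra dimension deforms it. Two questions
thus arise: what remains of these effects to all orders, and how far can another geometry lower the limit?

In the present paper we answer both questions at tree level. We first obtain the VEV shift and $S$ without
expanding in $\tilde v$. In the RS background the exact $S$ is the expression of Ref.~\cite{BM} with $\tilde v$
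replaced by $v$, so that the $30\%$ increase disappears. We then prove that, for a brane Higgs field, no
deformation of the metric allowed by the null energy condition can bring the limit below its large-volume RS
value. We also find the lowest value reachable when this condition is dropped, when brane kinetic terms are
added, or when the Higgs field spreads into the bulk. The same formalism gives all the possible values of the
couplings of one and two Higgs bosons to the EW gauge bosons.

Several earlier works are closely related. The RS Higgs couplings are known at first order in $v^2/M_{KK}^2$ for
a brane Higgs field \cite{Casagrande,Azatov,MNS} and for a bulk one \cite{Azatov,ACCN}. All-order gauge
propagators in $AdS_5$ are given in Ref.~\cite{Hahn}, and large VEVs are studied in gaugephobic models
\cite{phobic}. For a general metric, the oblique parameters were written at leading order as integrals of the warp
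factor in Refs.~\cite{DF,CGQ}. Refs.~\cite{DF,AH} argue, from estimates and examples, that changing the 5D metric
does not help a brane Higgs field. Our main result is a sharp form of this expectation for the $S$ parameter.
A bulk Higgs field can instead lower the limit \cite{FPV,CGQ}.

The closest background-independent results are the sum rules and lower bounds on $S$ for linear mooses
\cite{moose} (see also \cite{HS,ACGR}), the one-resonance estimates \cite{PT,PRS}, and the sign of the leading
vector contribution to the Higgs couplings \cite{LRV}. Our bound for a brane Higgs field in an unrestricted
background, Eq.~(\ref{general}), is a variant of those sum-rule bounds with the VEV shift made explicit. To our
knowledge, the energy-condition bound (\ref{main}), the bulk Higgs bound (\ref{bulk}) and the coupling region
(\ref{region1})--(\ref{region2}) are new. We use the boundary effective action of Ref.~\cite{BPRS} and the
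classical theory of vibrating strings \cite{KK}.

The paper is organized in the following way. Section~\ref{VEV} gives the exact VEV. Section~\ref{EWPT} deals with
the oblique parameters and the KK mass limits, and Section~\ref{Higgs} with the Higgs couplings.
Section~\ref{variants} discusses other versions of the model. The longer proofs are in the appendices.

\section{Higgs boson VEV}
\label{VEV}

\subsection{Theoretical framework}

\noindent{\bf Geometry:}
The metric is $ds^2=e^{-2\sigma(y)}ds_4^2-dy^2$, with $\sigma$ continuous, the UV brane at $y=0$ and the IR
brane at $y=\ell$. The 4D gauge kinetic terms are weighted by $dm=dy+r_0\delta_0+r_1\delta_\ell$, where the brane
terms $r_{0,1}\geq0$ are common to the three gauge factors. We call this a {\it general} background.

We call a background {\it convex} if $r_0=r_1=0$ and $\sigma$ is convex and non-decreasing. By the Einstein
equations, $\sigma''\geq0$ is the null energy condition in the bulk, and $\sigma'(0)\geq0$ means that the UV
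brane tension is non-negative \cite{NEC}. Any backreaction of canonical bulk scalars preserves convexity. The RS
background has $\sigma=ky$, and we write $\tilde k=ke^{-k\ell}$. In RS formulas we drop terms suppressed by the
warp factor.

\medskip
\noindent{\bf Fields:}
The light fermions are taken on the UV brane. This is the usual approximation for bulk mass parameters $c>1/2$.
The Higgs bidoublet is described by a probability measure $\Omega$. It is $\delta_\ell$ for a brane field, and
$d\Omega\propto e^{-2\sigma}\phi^2dy$ for a bulk VEV $\phi(y)$. As in Ref.~\cite{CGQ}, the Higgs potential is
quadratic except on the IR brane, so that $\Omega$ does not depend on the canonically normalized amplitude
$\tilde v$. We work at tree level and neglect radion mixing.

For transverse gauge fields of momentum $q$, the quadratic Lagrangian is $E/2$, with
\begin{equation}
E=\sum_{a=L,R,X}\frac{1}{g_{5a}^2}\Big[\int e^{-2\sigma}(\partial_yA_a)^2dy-q^2\!\int A_a^2\,dm\Big]
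+s\int(A_L-A_R)^2d\Omega ,\qquad s\equiv\frac{\tilde v^2}{4}.
\label{E}
\end{equation}
In the neutral sector the UV values are $A_L(0)=W^3$ and $A_R(0)=A_X(0)=B$. In the charged sector $A_R(0)=0$
and $A_X$ is absent.

\medskip
\noindent{\bf Self-energies:}
Let $g_5^2=g_{5L}^2+g_{5R}^2$ and $c_a=g_{5a}^2/g_5^2$. We introduce
\begin{equation}
x=g_5^2\int_0^ye^{2\sigma}dy\ \in[0,x_1],\qquad d\mu=\frac{dm}{g_5^2},\qquad N=\int d\mu ,
\end{equation}
and $E_0[f]=\int(\partial_xf)^2dx-q^2\int f^2d\mu$. Since $c_L+c_R=1$, Eq.~(\ref{E}) splits as
\begin{equation}
E=\frac{E_0[c_RA_L+c_LA_R]}{c_Lc_R}+\frac{E_0[A_X]}{c_X}+E_0[A_L-A_R]+s\int(A_L-A_R)^2d\Omega .
\end{equation}
Let $-\Pi_A(q^2)$ be the stationary value of $E_0[f]+s\int f^2d\Omega$ at fixed $f(0)=1$, and let $\Pi_V$ be the
same function at $s=0$. Integrating out the bulk gives, in the conventions of Ref.~\cite{BPRS},
\begin{equation}
\Pi_{33}=\Pi_{+-}=\frac{c_R}{c_L}\Pi_V+\Pi_A,\qquad
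\Pi_{BB}=\Big(\frac{c_L}{c_R}+\frac1{c_X}\Big)\Pi_V+\Pi_A,\qquad
\Pi_{3B}=\Pi_V-\Pi_A .
\label{Pis}
\end{equation}
The couplings are $g^{-2}=\Pi_{33}'(0)$ and $g'^{-2}=\Pi_{BB}'(0)$. The Fermi constant, which includes the
exchange of the whole KK tower, fixes $v^2=(\sqrt2G_F)^{-1}=-4\Pi_A(0)$.

\subsection{VEV modification}

Let $u(x)$ be the stationary profile which defines $\Pi_A(0)$, and let $w=1-u$. It is shown in
Appendix~\ref{AppProfile} that $w$ is concave and non-decreasing, that $0\leq w\leq1$, and that
\begin{equation}
\xi\equiv1-\frac{v^2}{\tilde v^2}=\int w\,d\Omega ,\qquad\qquad
v^2=\tilde v^2\int\frac{d\nu(\lambda)}{1+\lambda\tilde v^2/4}.
\label{Stieltjes}
\end{equation}
Here $\nu$ is a probability measure on $\lambda\geq0$. It depends on the background and on $\Omega$, but not on
$\tilde v$. Thus $v$ increases with $\tilde v$, and $G_F$ determines at most one VEV, which satisfies
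$\tilde v\geq v$.

For a brane Higgs field $\nu=\delta_{x_1}$, and one recovers the familiar rule for moose links in series
\cite{moose}:
\begin{equation}
\frac1{v^2}=\frac1{\tilde v^2}+\frac{x_1}{4},\qquad w=\frac{v^2x}{4},\qquad
\xi=\frac{v^2x_1}{4}\ \stackrel{\rm RS}{=}\ k\ell\,\frac{(g^2+\tilde g^2)v^2}{8\tilde k^2}.
\label{series}
\end{equation}
In the last expression $g^2+\tilde g^2$ stands for $g_5^2/\ell$, as in Ref.~\cite{BM}.

Up to small terms, the Fermi constant relation of Ref.~\cite{BM} is the truncation
$v^2=\tilde v^2(1-\tilde v^2x_1/4)$ of Eq.~(\ref{series}). The two solutions are
\begin{equation}
\frac{\tilde v^2}{v^2}\Big|_{\rm truncated}=\frac{1-\sqrt{1-4\xi}}{2\xi},\qquad\qquad
\frac{\tilde v^2}{v^2}\Big|_{\rm exact}=\frac1{1-\xi}.
\label{trunc}
\end{equation}
The first has a spurious branch point at $\xi=1/4$. Table~\ref{Tab} shows that it reproduces the VEVs of
Ref.~\cite{BM}, and that the points A and C lie very close to this singularity. Their true VEV shifts are about
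half as large as reported.

\begin{table}[ht]
\begin{center}
\begin{tabular}{|l|c|c|c|}
\hline
 & {\bf A} & {\bf B} & {\bf C}\\ \hline
$M_{KK}$ [GeV] & 4025 & 3370 & 4095\\
$\tilde g^2$ & 2.33 & 0.29 & 2.33\\
$\xi$ & 0.243 & 0.091 & 0.235\\ \hline
$\tilde v$ [GeV]: Ref.~\cite{BM} / truncated / exact & 322 / 321 / 282 & 257 / 258 / 257 & 311 / 311 / 280\\
$S$: formula of Ref.~\cite{BM} / exact & 0.22 / 0.13 & 0.21 / 0.19 & 0.20 / 0.13\\
$\kappa_V$: Ref.~\cite{BM} / exact & 0.57 / 0.66 & 0.87 / 0.87 & 0.60 / 0.67\\
$\kappa_f$: Ref.~\cite{BM} / exact & 0.76 / 0.87 & 0.96 / 0.95 & 0.79 / 0.87\\ \hline
\end{tabular}
\end{center}
\caption{Eqs.~(\ref{series}), (\ref{trunc}), (\ref{SRS}) and (\ref{branekappa}) evaluated at the three reference
points of Ref.~\cite{BM}. The inputs are those of that paper: $v=245$ GeV, $g=0.653$, $k\ell=10.11\pi$ and
$M_{KK}=2.45\,\tilde k$. The small bulk breaking of ${\rm SU(2)_R}$ is ignored here.}
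\label{Tab}
\end{table}

\section{EW precision tests}
\label{EWPT}

\subsection{Oblique parameters}

We use the parameters of Ref.~\cite{BPRS}: $\hat S=g^2\Pi_{3B}'(0)$, $W=\frac12g^2m_W^2\Pi_{33}''(0)$ and
$Y=\frac12g'^2m_W^2\Pi_{BB}''(0)$, with $m_W^2\equiv g^2v^2/4$. At linear order, the third $Z$-pole parameter is
shifted by $\delta\varepsilon_3=\hat S-W-Y$. Since $W$ and $Y$ are not negligible in every geometry, we distinguish
\begin{equation}
S=\frac{16\pi}{g^2}\hat S\qquad\mbox{and}\qquad S_Z=\frac{16\pi}{g^2}(\hat S-W-Y).
\end{equation}
It is $S_Z$ that an $S,T,U$ fit to $m_W$ and the $Z$-pole data measures. Appendix~\ref{AppProfile} gives, to all
orders in $\tilde v$,
\begin{equation}
S=16\pi\int w(2-w)\,d\mu ,\qquad\qquad 0\leq W,\,Y\leq m_W^2\,\bar\tau ,
\label{Sexact}
\end{equation}
where $\tau(x)=\int\min(x,x')\,d\mu(x')$ and $\bar\tau=N^{-1}\int\tau\,d\mu$.

\medskip
\noindent{\bf The RS background:}
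Here $\int x\,d\mu=1/4\tilde k^2$ and $\int x^2d\mu=x_1/8\tilde k^2$. For a brane Higgs field,
Eqs.~(\ref{series}) and (\ref{Sexact}) then yield
\begin{equation}
S=\frac{2\pi v^2}{\tilde k^2}\Big(1-\frac\xi4\Big).
\label{SRS}
\end{equation}
This interpolates between the result of Ref.~\cite{ADMS} at $\xi\to0$ and the Higgsless value
$6\pi/(g^2k\ell)$ \cite{CCGT} at $\xi=1$, $\tilde g=g$.

A positive $T$ is generated in Ref.~\cite{BM} by a bulk mass $\tilde M$ for the charged ${\rm SU(2)_R}$ bosons.
Their zero-momentum profile becomes $e^{(1+\beta)ky}$, with $\beta^2=1+\tilde M^2/k^2$. In the charged sector, the
part $c_Rx_1$ of $x_1$ in Eq.~(\ref{series}) is thereby multiplied by $2/(1+\beta)$. Comparing the charged and
neutral sectors gives
\begin{equation}
\alpha T=c_R\,\xi\,\frac{\beta-1}{\beta+1}\simeq k\ell\,\frac{\tilde g^2v^2}{8\tilde k^2}\,\frac{\tilde M^2}{4k^2}.
\label{TRS}
\end{equation}
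The neutral sector is untouched by $\tilde M$, and its $v^2$ differs from $(\sqrt2G_F)^{-1}$ only by the factor
$1-\alpha T$. We therefore treat $T$ as a free parameter below.

Eqs.~(\ref{SRS}) and (\ref{TRS}) are the expressions for $S$ and $T$ displayed in Ref.~\cite{BM}, with $\tilde v$
replaced everywhere by $v$. In that paper the replacement was made for comparison, and it lowered the limit from
$4025$ to $3055$ GeV. Up to terms suppressed by $1/k\ell$, the lower figure is the correct one for the data used
there. The $30\%$ increase is an effect of the truncation.

\subsection{Bounds for arbitrary warp factors}

\noindent{\bf Spectral sums:}
Let $M_n$ be the KK photon masses, with $M_1=M_{KK}$. Let $M_n'$ be the masses at $\tilde v=0$ of the $(-+)$ tower,
which is Dirichlet in the UV and Neumann in the IR, with $M_1'=M_{KK}'$. Then (Appendix~\ref{AppSums})
\begin{equation}
\Sigma'\equiv\sum_n\frac1{M_n'^2}=\int x\,d\mu ,\qquad\qquad
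\Sigma\equiv\sum_n\frac1{M_n^2}=\Sigma'-\bar\tau .
\label{sums}
\end{equation}
We also need the variance $\Delta=\int x^2d\mu-\Sigma'^2/N$. With $j=2.4048\ldots$ the first zero of $J_0$, we
prove in Appendices~\ref{AppSums} and \ref{AppConvex} that
\begin{align}
M_{KK}^2\Sigma&\geq1, & \Delta&\leq x_1\Sigma & &\mbox{(general backgrounds)},\label{lemgen}\\
M_{KK}^2\Sigma&\geq j^2/4, & \Delta&\leq x_1\Sigma/2 & &\mbox{(convex backgrounds)}.\label{lemconv}
\end{align}
The first inequality in Eq.~(\ref{lemconv}) is the key step. It says that the null energy condition forbids an
isolated first resonance: the higher modes always add at least $44\%$ to its contribution to $\Sigma$.

\medskip
\noindent{\bf Brane Higgs field:}
Inserting $w=v^2x/4$ into Eq.~(\ref{Sexact}) and using Eq.~(\ref{sums}), we find
\begin{equation}
S_Z\ \geq\ S-8\pi v^2\bar\tau\ =\ 8\pi v^2\Big(\Sigma-\frac{\xi\Delta}{2x_1}\Big)
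-\frac{16\pi}{N}\Big(\int w\,d\mu\Big)^2 .
\end{equation}
The last term is of second order in the oblique parameters. Indeed $\int w\,d\mu\leq S/16\pi$ because $w\leq1$,
and Eq.~(\ref{Pis}) gives $g^2N=c_L(1+\hat S)\geq c_L$. This term is thus at most $S\hat S/c_L$ in size.
Eqs.~(\ref{lemconv}) and (\ref{lemgen}) now give our main result,
\begin{equation}
\boxed{\ S_Z+\frac{S\hat S}{c_L}\ \geq\ \frac{2\pi j^2v^2}{M_{KK}^2}\Big(1-\frac\xi4\Big)\ }
\qquad\mbox{(convex backgrounds)},
\label{main}
\end{equation}
together with
\begin{equation}
S_Z+\frac{S\hat S}{c_L}\ \geq\ \frac{8\pi v^2}{M_{KK}^2}\Big(1-\frac\xi2\Big)
\qquad\mbox{(general backgrounds)}.
\label{general}
\end{equation}
Both hold for any size of the extra dimension, any 5D gauge couplings and any $0<\xi<1$.

Neither can be improved at any value of $\xi$. For Eq.~(\ref{main}), take the RS background with
$k\ell\to\infty$ at fixed $\xi$. Then $M_{KK}/\tilde k\to j$, $S_Z/S\to1$ and $\hat S\to0$, so that by
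Eq.~(\ref{SRS}) the ratio of the two sides tends to one. For Eq.~(\ref{general}), take $r_0\gg r_1\gg\ell$.
Then $\mu$ reduces to two point masses, both inequalities (\ref{lemgen}) become equalities, and again
$S_Z/S\to1$ and $\hat S\to0$.

\medskip
\noindent{\bf Bulk Higgs field:}
A bound must now involve the localization of the Higgs field, since $S=0$ for $\Omega=\delta_0$. One number is
enough. Let $f$ be the first $(-+)$ profile, normalized to $f(x_1)=1$, and let
\begin{equation}
\eta=\int f\,d\Omega\ \in[0,1].
\end{equation}
This is the coupling of the Higgs field to that mode, in units of the coupling of an IR brane field. We prove in
Appendix~\ref{AppBulk} that, in any general background and for $\xi<\eta$,
\begin{equation}
S\ \geq\ 8\pi v^2\,\Sigma'\,\eta_{\rm eff}\ \geq\ \frac{8\pi v^2}{M_{KK}'^2}\,\eta_{\rm eff},
\qquad\qquad
\eta_{\rm eff}=\frac{(\eta-\xi)(\eta-\xi/2)}{\eta\,(1-\xi)},
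\label{bulk}
\end{equation}
and that this is sharp for each pair $(\eta,\xi)$. Every heavy EW vector boson has a mass of at least $M_{KK}'$,
so Eq.~(\ref{bulk}) bounds all of them.

To pass to $S_Z$, set $\delta=\bar\tau/\Sigma'$, which equals $1/k\ell$ in RS. For $\eta_{\rm eff}>\delta$,
Eqs.~(\ref{Sexact}) and (\ref{sums})--(\ref{lemconv}) give
\begin{equation}
S_Z\ \geq\ C\,\frac{8\pi v^2}{M_{KK}^2}\ \frac{\eta_{\rm eff}-\delta}{1-\delta},
\qquad C=1\ \mbox{(general)},\qquad C=\frac{j^2}{4}\ \mbox{(convex)}.
\label{bulkZ}
\end{equation}

As a check, take the RS background with $z=e^{k(y-\ell)}$ and the broad profile $d\Omega=2z\,dz$. Then
$f=zJ_1(jz)/J_1(j)$ and $\eta=4/j^2\simeq0.69$. Since $\tau=\Sigma'z^2(1-2\ln z)$, the true value of
$S/(8\pi v^2\Sigma')$ at small $\xi$ is $3/4$, slightly above the bound.

\subsection{Limits on the KK mass}

The global fit of Ref.~\cite{Gfitter} gives $S_Z=0.03\pm0.10$ and $U=-0.03\pm0.09$, with correlation $-0.67$.
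At $U=0$ it gives $S_Z=0.01\pm0.07$. In the present models $\delta\varepsilon_2=-W\leq0$ at linear order
\cite{BPRS}, which means that the fitted $U$ is non-negative. In the Gaussian approximation the preferred value
at fixed $S_Z$ is $U\simeq-0.03-0.6\,(S_Z-0.03)$, which is negative for all $S_Z>-0.02$. The best allowed
choice is therefore $U=0$, even when $W$ is sizable, and $S_Z<0.15$ at $95\%$ C.L.\ with $T$ free.

We drop the second-order term $S\hat S/c_L$, as such terms are also dropped in the fit. For a brane Higgs field,
Eqs.~(\ref{main}) and (\ref{general}) become
\begin{equation}
M_{KK}>3.8\,\sqrt{1-\xi/4}\ {\rm TeV}\quad\mbox{(convex)},\qquad\quad
M_{KK}>3.1\,\sqrt{1-\xi/2}\ {\rm TeV}\quad\mbox{(general)}.
\label{limits}
\end{equation}
With no information on the VEV shift, the limits are $3.3$ and $2.2$ TeV. At small $\xi$, violations of the null
energy condition and common brane kinetic terms can together lower the limit by a factor $2/j$ at most, that is
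by $17\%$.

For a bulk Higgs field with $\xi,\delta\ll\eta$, Eq.~(\ref{bulkZ}) gives the same limits multiplied by
$\sqrt\eta$. In this regime a convex background with $M_{KK}=1$ TeV requires $\eta<0.07$. This quantifies, for all
such backgrounds at once, how strongly the Higgs field must decouple in constructions like that of
Ref.~\cite{CGQ}.

\section{Higgs boson phenomenology}
\label{Higgs}

\subsection{Higgs boson couplings}

\noindent{\bf Definitions:}
The non-derivative couplings of the Higgs boson $h$ to $W$ and $Z$ follow from letting $\tilde v\to\tilde v+h$ in
the mass term $\Pi_A(0)$:
\begin{equation}
v^2(\tilde v+h)=v^2+2\kappa_V\,v\,h+\kappa_{2V}\,h^2+\ldots
\end{equation}
We also define $\kappa_f=v/\tilde v$. This is the ratio of a Yukawa coupling to its Standard Model value whenever
fermionic KK mixing is negligible, as assumed for the light fermions in Ref.~\cite{BM}. That mixing gives separate,
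flavor-dependent corrections \cite{Azatov,MNS}.

These couplings resum all powers of $\xi$, which is enhanced by the volume factor $k\ell$. The derivative terms
left out have no such enhancement. At gauge boson momentum $q$, the profile $u$ changes by at most
$\epsilon/(1-\epsilon)$, where $\epsilon=|q^2|\Sigma'$ (Appendix~\ref{AppProfile}). In RS, $\epsilon<10^{-3}$ at
$q^2=m_Z^2$ for $M_{KK}>3.8$ TeV. For a bulk field, the Higgs boson profile also differs from that of the VEV by
terms of order $m_h^2$ over the heavy scalar masses squared \cite{CGQ}.

\medskip
\noindent{\bf The allowed region:}
Set $p=(1+\lambda\tilde v^2/4)^{-1}\in(0,1]$ and $m_n=\int p^nd\nu$. Differentiating Eq.~(\ref{Stieltjes}) with
$\tilde v\,\partial p/\partial\tilde v=-2p(1-p)$ gives
\begin{equation}
\kappa_f^2=m_1,\qquad\kappa_f\kappa_V=m_2,\qquad\kappa_{2V}=4m_3-3m_2 .
\label{moments}
\end{equation}
The three couplings thus encode the first three moments of a probability measure on the unit interval. It follows
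(Appendix~\ref{AppRegion}) that for every background and every Higgs profile with $\kappa_f<1$,
\begin{gather}
\kappa_f^3\ \leq\ \kappa_V\ \leq\ \kappa_f ,\label{region1}\\
4\kappa_V^2-3\kappa_f\kappa_V\ \leq\ \kappa_{2V}\ \leq\
\kappa_f\kappa_V-\frac{4\kappa_f^2(\kappa_f-\kappa_V)^2}{1-\kappa_f^2}.\label{region2}
\end{gather}
There is no further restriction within this class of models: every point where the inequalities are strict is
realized by some $\Omega$. A brane Higgs field lies on the edge of the region, whatever the metric:
\begin{equation}
\kappa_f=\sqrt{1-\xi},\qquad\kappa_V=\kappa_f^3,\qquad\kappa_{2V}=\kappa_f^4\,(4\kappa_f^2-3).
\label{branekappa}
\end{equation}
In RS with $\tilde g=g$ one has $\xi=k\ell\,m_W^2/\tilde k^2$. The first-order terms $\kappa_V\simeq1-3\xi/2$ and
$\kappa_f\simeq1-\xi/2$ then agree with the volume-enhanced terms of Ref.~\cite{MNS}.

\subsection{The Higgs boson at the LHC}

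Eq.~(\ref{region1}) turns a measurement of $\kappa_V$ into a two-sided bound on the VEV which needs no knowledge
of the geometry:
\begin{equation}
v\,\kappa_V^{-1/3}\ \leq\ \tilde v\ \leq\ v\,\kappa_V^{-1}.
\end{equation}
Eliminating $\kappa_f$ from Eq.~(\ref{region2}) gives in the same way
$4\kappa_V^2-3\kappa_V^{4/3}\leq\kappa_{2V}\leq1$.

The ATLAS combination finds $\kappa_V=1.002^{+0.027}_{-0.026}$ \cite{ATLAS}, so that $\kappa_V>0.95$ at two standard
deviations. This implies $\tilde v<260$ GeV and $0.80<\kappa_{2V}\leq1$ for every background and profile. For a
brane Higgs field it implies $\tilde v<251$ GeV and $\xi<0.034$, and the square roots in Eq.~(\ref{limits}) are then
within $1\%$ of unity. The fit assumes a universal fermion coupling and no new particles in loops. KK fermions can
violate both assumptions, so these numbers apply when their effects are small.

\section{RS variants}
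\label{variants}

Without the custodial symmetry, the neutral sector is that of Eq.~(\ref{E}) with $A_R$ the hypercharge field and
$A_X$ absent. The bounds (\ref{main})--(\ref{bulkZ}) hold unchanged, with $v$ and $g$ defined from that sector.
The $T$ parameter then gives a separate and usually stronger limit.

The brane kinetic terms of ${\rm SU(2)_L}$ and ${\rm SU(2)_R}$ may differ, giving two measures $\mu_{L,R}$. The
zero-momentum profiles do not depend on these terms. They are $(A_L,A_R)=(1-c_Lw,\,c_Rw)$ for a unit $W^3$ source
and $(c_Lw,\,1-c_Rw)$ for a unit $B$ source. Their overlap gives $S=16\pi\sum_a\int w(1-c_aw)\,d\mu_a$. For a brane
Higgs field this implies $S\geq4\pi v^2\sum_a(1-c_a\xi)/M_a'^2$, where $M_a'$ is the first $(-+)$ mass for $\mu_a$.

Some ways of lowering the limit lie outside our assumptions. Nearly flat light fermions can cancel $S$
\cite{ADMS,CCGT}, and negative brane kinetic terms spoil the positivity of $\mu$. A common $y$-dependent gauge
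coupling can be absorbed into $y$ and $\sigma$; this preserves the general bounds but may spoil convexity. We have
not treated gauge--Higgs unification, nor loop contributions to $S$, which depend on the fermion representations.

\section{Conclusion}
\label{conclu}

KK gauge mixing can be treated to all orders in the Higgs VEV for any warp factor. In the RS background the VEV
shift is smaller than the truncated equations suggest, and it does not strengthen the EW limit on $M_{KK}$. For a
brane Higgs field and UV-localized light fermions, the large-volume RS limit is the weakest one among all convex
backgrounds. At tree level it now stands at $3.8$ TeV for a small VEV shift, and it cannot fall below $3.1$ TeV in
any general background. A much lighter KK photon then requires a Higgs field which decouples from the first KK mode.
In all cases, the Higgs couplings induced by gauge mixing lie in the region (\ref{region1})--(\ref{region2}), which
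can be tested by combining single and double Higgs production.

\appendix

\section{Zero-momentum profile and self-energies}
\label{AppProfile}

The kernel $G(x,x')=\min(x,x')$ is the Green function of $-\partial_x^2$ with $(-+)$ conditions. The profile $u$
is the unique minimizer of $\int(\partial_xu)^2dx+s\int u^2d\Omega$ with $u(0)=1$. Truncating $u$ to $[0,1]$ cannot
increase this functional, so $0\leq u\leq1$. The equation of motion reads
\begin{equation}
w(x)=s\int G(x,x')\,u(x')\,d\Omega(x').
\label{weq}
\end{equation}
Hence $w$ is concave and non-decreasing, with $w(0)=0$. Eq.~(\ref{weq}) also gives
$\int(\partial_xw)^2dx=s\int wu\,d\Omega$. The minimum is therefore $v^2/4=s\int u\,d\Omega$, which is the first
relation in Eq.~(\ref{Stieltjes}).

Let $K$ be the operator with kernel $G$ on $L^2(\Omega)$. It is positive, because
$\langle f,Kf\rangle=\int dx\,(\int_{x'>x}f\,d\Omega)^2$. Eq.~(\ref{weq}) says that $u=(1+sK)^{-1}1$. The second
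relation in Eq.~(\ref{Stieltjes}) follows, with $\nu$ the spectral measure of $K$ for the constant function $1$.

Let $G_s$ be the $(-+)$ Green function including the Higgs term. As a function of $x$, it minimizes
$\int(\partial_xf)^2dx+s\int f^2d\Omega-2f(x')$. Replacing $f$ by $|f|$ shows that $G_s\geq0$. The identity
$G-G_s=s\int GG_s\,d\Omega$ then gives $G_s\leq G$. At momentum $q$ the profile obeys
\begin{equation}
u_q=u+q^2\int G_s\,u_q\,d\mu .
\end{equation}
Since $\int G_s\,d\mu\leq\tau(x_1)=\Sigma'$, iteration gives $|u_q-u|\leq\epsilon/(1-\epsilon)$ for
$\epsilon=|q^2|\Sigma'<1$.

The difference $u_q-u$ vanishes at $x=0$. Using it as a variation in the stationarity conditions of both $u_q$ and
$u$, we get
\begin{equation}
\Pi_A=-\frac{v^2}4+q^2\int u\,u_q\,d\mu=-\frac{v^2}{4}+a_1q^2+a_2q^4+\ldots,
\end{equation}
with $a_1=\int u^2d\mu$ and $a_2=\iint G_s(x,x')u(x)u(x')\,d\mu\,d\mu$. At $s=0$ this reduces to
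$\Pi_V=Nq^2+N\bar\tau q^4+\ldots$ Thus $\Pi_{3B}'(0)=\int(1-u^2)\,d\mu$, which is the expression for $S$ in
Eq.~(\ref{Sexact}). Moreover,
\begin{equation}
0\leq a_2\leq\iint G(x,x')\,\frac{u(x)^2+u(x')^2}{2}\,d\mu\,d\mu=\int u^2\tau\,d\mu\leq a_1\bar\tau .
\end{equation}
The last step is Chebyshev's integral inequality, as $u^2$ is non-increasing and $\tau$ is non-decreasing. In both
$\Pi_V$ and $\Pi_A$, the $q^4$ coefficient thus lies between $0$ and $\bar\tau$ times the $q^2$ coefficient. The
same holds for their positive combinations $\Pi_{33}$ and $\Pi_{BB}$, which proves the bounds on $W$ and $Y$.

\section{Sum rules}
\label{AppSums}

On $L^2(\mu)$, the operator with kernel $G$ has eigenvalues $1/M_n'^2$. By Mercer's theorem its trace is
$\int G(x,x)\,d\mu=\int x\,d\mu$. Let $Q$ be the projector orthogonal to the constants. If $\int f\,d\mu=0$, then
$\int Gf\,d\mu$ also satisfies the photon boundary condition at $x=0$. The non-zero eigenvalues of $QGQ$ are therefore
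the $1/M_n^2$, and its trace is
\begin{equation}
\Sigma=\Sigma'-\bar\tau=\frac1{2N}\iint|x-x'|\,d\mu\,d\mu .
\end{equation}
Keeping only the first eigenvalue gives $M_{KK}^2\Sigma\geq1$, a form of the Hartman--Wintner inequality \cite{HW}.
Since $\Delta=(2N)^{-1}\iint(x-x')^2d\mu\,d\mu$ and $|x-x'|\leq x_1$, we also have $\Delta\leq x_1\Sigma$.

Setting the UV values of the fields to zero imposes one condition in the charged sector and two in the neutral
sector. On the remaining fields the Rayleigh quotient of Eq.~(\ref{E}) is at least $M_{KK}'^2$, because the Higgs
term is non-negative. By the min--max principle, all EW vector bosons other than $\gamma$, $W$ and $Z$ have masses
of at least $M_{KK}'$.

\section{Convex backgrounds}
\label{AppConvex}

Let $\rho=e^{2\sigma}$, and let $D(y,y')=y_<(\ell-y_>)/\ell$, where $y_<$ and $y_>$ are the smaller and the larger
of $y,y'$. Without brane terms, inserting $x=g_5^2\int_0^y\rho$ into the definitions gives
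\begin{equation}
x_1=g_5^2\int\rho\,dy,\qquad\Sigma=\int\rho(y)D(y,y)\,dy,\qquad
\Delta=g_5^2\iint\rho(y)\rho(y')D(y,y')\,dy\,dy' .
\label{yform}
\end{equation}

\noindent{\bf Proof of $M_{KK}^2\Sigma\geq j^2/4$:}
The map $f\mapsto\varphi=e^{-2\sigma}\partial_yf$ sends the massive photon modes onto the solutions of
\begin{equation}
-\partial_y^2\varphi=M^2\rho\,\varphi,\qquad\varphi(0)=\varphi(\ell)=0 .
\end{equation}
Thus $M_{KK}^2$ is the lowest eigenvalue of a string with log-convex density, and its eigenfunction $\varphi$ is
positive. Eigenvalue bounds for strings of restricted shape, at fixed total mass, go back to Ref.~\cite{Banks}. Here
the trace $\Sigma$ is fixed instead. We build a supersolution from a torsion function, in the manner of
Payne \cite{Payne}.

We first map the interval to a half-line. Set $\theta=y/\ell=(1+t/\ell)^{-1}$ with $t\geq0$, and
$\Phi(t)=\varphi/\theta$. With primes denoting $t$ derivatives,
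$\Phi'=(\varphi-y\,\partial_y\varphi)/\ell$ and $\Phi''=\theta^3\partial_y^2\varphi$. Hence
\begin{equation}
-\Phi''=M_{KK}^2\,\tilde\rho\,\Phi,\qquad\tilde\rho(t)=\theta^4e^{2\sigma(\ell\theta)} .
\end{equation}
We have $\Phi(0)=0$. At infinity $\Phi$ is bounded and $\Phi'\to0$.

The new density is log-convex in $t$. Indeed $4\ln\theta$ is convex, and $\sigma(\ell\theta)$ is a convex
non-decreasing function of the convex function $\theta(t)$. Now define
\begin{equation}
P(t)=\int_0^\infty t'\,\tilde\rho(t+t')\,dt' .
\end{equation}
This function satisfies $P''=\tilde\rho$, and it decreases to zero at infinity, where $P'\to0$. Changing variables
back to $y$ gives $P(0)=\Sigma$, by Eq.~(\ref{yform}). By H\"older's inequality, a positive superposition of
log-convex functions is log-convex. Therefore
\begin{equation}
P'^2\leq PP''=P\tilde\rho .
\label{logconv}
\end{equation}

Let $F(p)=J_0(j\sqrt p)$ on $0\leq p\leq1$. It is positive for $p<1$, it vanishes at $p=1$, and it satisfies
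\begin{equation}
pF_{pp}+F_p=-\frac{j^2}4F,\qquad\qquad F_{pp}=\frac{j^2}{4p}J_2(j\sqrt p)\geq0 .
\end{equation}
The sign holds because the first positive zero of $J_2$ exceeds $j$. For $\Psi(t)=F(P(t)/\Sigma)$,
Eq.~(\ref{logconv}) gives
\begin{equation}
-\Psi''=-F_{pp}\frac{P'^2}{\Sigma^2}-F_p\frac{\tilde\rho}{\Sigma}\ \geq\
-\frac{\tilde\rho}{\Sigma}\,(pF_{pp}+F_p)=\frac{j^2}{4\Sigma}\,\tilde\rho\,\Psi .
\end{equation}
Multiply by $\Phi$ and integrate by parts twice. The boundary terms vanish: both functions are zero at $t=0$, and
both are bounded with vanishing derivative at infinity. We obtain
\begin{equation}
M_{KK}^2\int\tilde\rho\,\Phi\Psi\,dt\ \geq\ \frac{j^2}{4\Sigma}\int\tilde\rho\,\Phi\Psi\,dt .
\end{equation}
The integral is positive, which proves the claim.

\medskip
\noindent{\bf Proof of $\Delta\leq x_1\Sigma/2$:}
From Eq.~(\ref{yform}),
\begin{equation}
x_1\Sigma-2\Delta=g_5^2\iint_{y<y'}\rho(y)\rho(y')\,\big[D(y,y)+D(y',y')-4D(y,y')\big]\,dy\,dy' .
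\end{equation}
Put $y=c-t/2$ and $y'=c+t/2$. At fixed $c$, the variable $t$ runs over $[0,2b]$, with $b=\min(c,\ell-c)$. The
bracket equals $\chi(t)/\ell$, where
\begin{equation}
\chi(t)=2\ell t-\tfrac32t^2-2b(\ell-b).
\end{equation}
This function is concave, with $\chi(0)<0$, $\chi(2b)=2b(\ell-2b)\geq0$ and $\int_0^{2b}\chi\,dt=0$. It thus
changes sign once, from negative to positive, at some $t_0$. The weight $H(t)=\rho(c-t/2)\rho(c+t/2)$ is
non-decreasing because $\sigma$ is convex. Hence
\begin{equation}
\int_0^{2b}\chi H\,dt=\int_0^{2b}\chi(t)\,[H(t)-H(t_0)]\,dt\geq0 .
\end{equation}
Integrating over $c$ proves the claim. Equality holds for linear $\sigma$, where $H$ is constant in $t$.

\section{Bulk Higgs bound}
\label{AppBulk}

The mode $f$ is concave and non-decreasing, with $0\leq f\leq1$. We need two pointwise inequalities:
\begin{equation}
\tau(x)\geq\Sigma'f(x),\qquad\qquad\int G(x,x')\,w(x')\,d\mu(x')\leq\Sigma'w(x).
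\label{pointwise}
\end{equation}

For the first, consider the Wronskian ${\cal W}=f\,\partial_x\tau-\tau\,\partial_xf$. It vanishes at $x=0$ and just
beyond $x_1$, and $d{\cal W}=f\,(M_{KK}'^2\tau-1)\,d\mu$. As $\tau$ is non-decreasing, ${\cal W}$ first decreases
and then increases, so ${\cal W}\leq0$. The ratio $\tau/f$ is thus non-increasing, and it equals $\Sigma'$ at $x_1$.

For the second, it suffices to show that $G(x,x')w(x')\leq x'w(x)$. For $x'\leq x$ this holds because $w$ is
non-decreasing. For $x'>x$ it holds because $w$ is concave with $w(0)=0$.

Now insert Eq.~(\ref{weq}) for the first factor $w$ in Eq.~(\ref{Sexact}), and use Eq.~(\ref{pointwise}):
\begin{equation}
\frac{S}{16\pi}=s\int d\Omega(x)\,u(x)\int G(x,x')\,[2-w(x')]\,d\mu(x')\ \geq\ s\,\Sigma'\int(1-w)(2f-w)\,d\Omega .
\end{equation}
For any $b\in[0,1]$ one has
\begin{equation}
2fw-w^2\leq2(1-b)\,w+b^2f .
\end{equation}
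Indeed both sides are linear in $f$. The inequality is obvious at $f=0$, and at $f=1$ it reads $(w-b)^2\geq0$.
Choosing $b=\xi/\eta$ and integrating over $\Omega$, we find
\begin{equation}
\int(1-w)(2f-w)\,d\Omega\ \geq\ 2\eta-3\xi+\frac{\xi^2}{\eta}=\frac{(\eta-\xi)(2\eta-\xi)}{\eta}.
\end{equation}
Since $s=v^2/[4(1-\xi)]$, this is Eq.~(\ref{bulk}).

For sharpness, let $r_1/\ell\to\infty$, so that $\mu$ reduces to a point mass $\mu_1$ at $x_1$ and possibly one at
$0$. Take $\Omega=(1-\eta)\delta_0+\eta\,\delta_{x_1}$. Then $w(x_1)=\xi/\eta$, and Eq.~(\ref{weq}) gives
$sx_1=\xi/[\eta(\eta-\xi)]$. With $M_{KK}'^{-2}=x_1\mu_1$ and $S=16\pi\mu_1w(x_1)[2-w(x_1)]$, both inequalities in
Eq.~(\ref{bulk}) become equalities.

\section{Coupling region}
\label{AppRegion}

\noindent{\bf Necessity:}
For $0<p\leq1$ one has $m_1^2\leq m_2\leq m_1$, which is Eq.~(\ref{region1}). The quadratic forms
$\int p\,(a+bp)^2d\nu$ and $\int(1-p)(a+bp)^2d\nu$ are non-negative. Their matrices are
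\begin{equation}
\begin{pmatrix}m_1&m_2\\m_2&m_3\end{pmatrix},\qquad
\begin{pmatrix}1-m_1&m_1-m_2\\m_1-m_2&m_2-m_3\end{pmatrix}.
\label{Hankel}
\end{equation}
Taking determinants gives the classical moment conditions
\begin{equation}
\frac{m_2^2}{m_1}\leq m_3\leq m_2-\frac{(m_1-m_2)^2}{1-m_1},
\end{equation}
which by Eq.~(\ref{moments}) are Eq.~(\ref{region2}).

\medskip
\noindent{\bf Sufficiency:}
Suppose that all the inequalities are strict. Let $J$ be the symmetric $2\times2$ matrix with $J_{11}=m_1$,
$J_{12}=(m_2-m_1^2)^{1/2}$, and $J_{22}$ fixed by $(J^3)_{11}=m_3$. The matrices (\ref{Hankel}) are positive definite,
and they are the quadratic forms of $J$ and $1-J$ in the basis $(e_1,Je_1)$. Hence $J$ has two distinct eigenvalues
$p_{1,2}\in(0,1)$, and its spectral measure for $e_1$ has the required moments.

With $\lambda_i=(1/p_i-1)/s$, this defines $\nu=a\,\delta_{\lambda_1}+(1-a)\,\delta_{\lambda_2}$, where $0<a<1$ and
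$0<\lambda_1<\lambda_2$. Setting $\lambda_*=a\lambda_2+(1-a)\lambda_1$, Eq.~(\ref{Stieltjes}) becomes
\begin{equation}
\frac4{v^2}=\frac1s+\frac{\lambda_1\lambda_2}{\lambda_*}+\frac{b}{1+s\lambda_*},\qquad
b=\frac{(\lambda_2-\lambda_*)(\lambda_*-\lambda_1)}{\lambda_*}>0 .
\end{equation}
On the other hand, solving Eq.~(\ref{weq}) for $\Omega=\omega\,\delta_{x_0}+(1-\omega)\,\delta_{x_0+d}$ gives
\begin{equation}
\frac4{v^2}=\frac1s+x_0+\frac{(1-\omega)^2d}{1+s\,\omega(1-\omega)d}.
\end{equation}
The two functions of $s$ coincide for $x_0=\lambda_1\lambda_2/\lambda_*$, $\omega=\lambda_*/(\lambda_*+b)$ and
$d=b/(1-\omega)^2$. This profile fits in any background with $x_1=x_0+d$, and it is a limit of smooth profiles.

\end{document}
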